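# Water-Water Correlations in Electrolyte Solutions with Quantum Nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second harmonic scattering detects long-range orientational correlations between water molecules in dilute electrolytes. Existing theories of these correlations are classical, although a reported difference between H₂O and D₂O has been attributed to nuclear quantum effects. We treat an interacting, flexible and polarizable solvent with quantum nuclei, to all orders in a cluster expansion. We obtain the ion-induced dipole correlation function, including its corrections of relative order $c^{1/2}$ and $c\ln c$ in the salt concentration $c$. To this accuracy the nuclear masses enter only through static properties of the pure solvent, so equilibrium quantum effects do not explain the reported shift of the scattering curve. They do overturn the classical prediction of exponential screening: an $r^{-3}$ orientational correlation survives at finite salt concentration, and we determine its amplitude.

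---

Most experiments find that an ion perturbs only a few shells of water,[1] yet second harmonic scattering responds to micromolar amounts of salt.[2,3] Shelton traced this sensitivity to the electric field of the ions.[2] Wilkins *et al.*[4] calculated the corresponding pair correlation for independent dipoles among Debye-Hückel ions,

$$\langle\cos\phi\rangle(r)=\frac{\rho}{2\pi}\left(\frac{\beta\mu e f_0}{3\epsilon_0\epsilon_r}\right)^2\frac{e^{-\kappa r}}{r},\tag{1}$$

where $\phi$ is the angle between two dipoles of magnitude $\mu$, $\rho$ is the salt density, $\beta=1/k_BT$, $1/\kappa$ is the Debye length and $f_0$ is a local field factor. Belloni, Borgis and Levesque[5,6] then showed that the dilute limit for interacting rigid molecules follows a law of Høye and Stell,[7] which needs no local field factor. In this law, salt also removes the $r^{-3}$ correlation of pure water and leaves only exponentially screened terms. Related results follow from dressed-molecule[8] and continuum[9] theories.

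All of these treatments are classical, and so cannot settle a question left open in Ref. 4. Chen *et al.*[3] reported that the scattering curves of H₂O and D₂O differ by a factor of about six in concentration. This and related observations have been linked to nuclear quantum effects,[10] whereas Shelton's later measurements agreed with the Debye-Hückel picture.[11]

In this Communication we include both the interactions between the molecules and the quantum motion of their nuclei. We extend the limiting law by two orders in concentration, determine the isotope dependence of the scattering, and show that the screening is incomplete. Our method is an expansion about a reference liquid with truncated Coulomb forces.[12,13] We assume that this reference liquid has short-ranged correlations, and establish every estimate for every diagram. As is usual in liquid-state theory, we do not prove that the series converges.

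We take the molecules and ions to be made of charged sites, which may include Drude particles, with otherwise arbitrary short-ranged forces. The liquid is isotropic and achiral, and exchange and retardation are neglected. The solvent has density $\rho_S$, and ions of species $a$ have valence $Z_a$ and density $\rho_a\propto c$.

Let $\mathbf u(\mathbf r)$ be the density of unit dipole vectors $\hat{\boldsymbol\mu}$ of the solvent. Its equal-time structure factor has longitudinal and transverse parts,

$$S_{ij}(\mathbf k)=\frac1V\langle u_i(\mathbf k)u_j(-\mathbf k)\rangle=S_L\hat k_i\hat k_j+S_T(\delta_{ij}-\hat k_i\hat k_j).\tag{2}$$

For $r>0$ the inverse transform is $\rho_S^2\langle\hat\mu_{1i}\hat\mu_{2j}\rangle(r)$, where the average is weighted by the pair distribution function. It has two independent projections: $\langle\cos\phi\rangle$, and the average of

$$D=3(\hat{\boldsymbol\mu}_1\cdot\hat{\mathbf r})(\hat{\boldsymbol\mu}_2\cdot\hat{\mathbf r})-\hat{\boldsymbol\mu}_1\cdot\hat{\boldsymbol\mu}_2 .$$

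Each particle is represented by a closed path in imaginary time,[14] with Fourier modes at the Matsubara frequencies $\omega_n=2\pi n/\beta\hbar$. The total charge of a particle does not change along its path. The modes of the charge density therefore have the exact form

$$\varrho_n(\mathbf k)=M(\mathbf k)\,\delta_{n0}-i\mathbf k\cdot\mathbf P_n(\mathbf k),\tag{3}$$

where $M$ is the density of ionic monopoles, placed at the path centroids, and $\mathbf P$ is a polarization density. Monopoles appear only at $n=0$, and all of our results stem from this fact.

In the Supplementary Information (SI) we show that, for any two observables $A$ and $B$,

$$S_{AB}(\mathbf k)=k_BT\sum_n\chi_{AB}(\mathbf k,n),\qquad \chi_{AB}=\Pi_{AB}-\frac{\Pi_{A\varrho}\Pi_{\varrho B}}{1/v(k)+\Pi_{\varrho\varrho}}.\tag{4}$$

Here $v(k)\simeq1/\epsilon_0k^2$ is the long-range Coulomb interaction, and $\Pi$ is the sum of the diagrams that cannot be divided by cutting one such interaction.

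We first consider dilute solutions. Let $A$ and $B$ be densities of polar tensors of odd rank, such as $\mathbf u$ or the molecular hyperpolarizability, which may depend on the local environment. Let $\zeta_A$ be the static response of $A$, in the pure solvent, to a unit macroscopic field along $\hat{\mathbf k}$. With $\epsilon_r$ the static dielectric constant of the pure solvent, define

$$\ell_B=\frac{\beta e^2}{4\pi\epsilon_0\epsilon_r},\quad \kappa^2=4\pi\ell_B\sum_a\rho_aZ_a^2,\quad \Lambda=\kappa\ell_B,\quad \theta_j=\frac{\sum_a\rho_aZ_a^j}{\sum_a\rho_aZ_a^2}.$$

For $k=O(\kappa)$, the change caused by the salt is

$$\Delta S_{AB}(\mathbf k)=\frac{k_BT\,\zeta_A\zeta_B^*}{\epsilon_0\epsilon_r}\,\frac{\kappa^2+\Sigma(k)}{k^2+\kappa^2+\Sigma(k)}+O(c),\tag{5}$$

$$\frac{\Sigma(k)}{\kappa^2}=\frac{\theta_3^2}{2}\,\Lambda\,\frac{\kappa}{k}\arctan\frac{k}{2\kappa}+\frac{\theta_4^2}{6}\,\Lambda^2\ln\Lambda .\tag{6}$$

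For the dipole orientation we write the static response as $\langle\mathbf u\rangle=\xi\mathbf E$, and set $W=k_BT\xi^2/\epsilon_0\epsilon_r$. On the scale of the Debye length, with $x=\kappa r$, Eqn. (5) becomes

$$\Delta\langle\cos\phi\rangle=\frac{W\kappa^2}{4\pi\rho_S^2}\frac{e^{-x}}{r}\left[1+\frac{\theta_3^2}{2}\Lambda F(x)+\frac{\theta_4^2}{6}\Lambda^2\ln\Lambda\left(1-\frac x2\right)+O(c)\right],\tag{7}$$

$$F(x)=\frac13+\frac{\ln3}{4}(1-x)-\int_2^\infty\frac{t^2e^{-(t-1)x}}{(t^2-1)^2}\,dt .\tag{8}$$

The leading term contains the earlier theories. The independent-dipole estimate $\xi=\rho_S\beta\mu f_0/3$ gives Eqn. (1). For rigid nonpolarizable molecules $\xi=\epsilon_0(\epsilon_r-1)/\mu$ exactly, which gives the Høye-Stell law.

The $c^{1/2}$ correction vanishes for symmetric salts, so the first correction for NaCl is the logarithmic one. The value $\Sigma(i\kappa)$ reproduces the shift of the screening length known for ions in a dielectric continuum.[15,16] What Eqn. (5) adds is that a molecular, quantum solvent contributes nothing further at these orders. The remainder of order $c$ contains ion-specific effects such as the dielectric decrement.

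We next turn to the scattering experiment. For a weak nonresonant probe, the signal is the frequency spectrum of the hyperpolarizability density at the scattering vector $\mathbf q$. This spectrum is weighted by a function $\mathcal T(\omega)$ that describes the pulse and the detection filter. In the SI we show that the ion-induced spectral weight concentrates at $\omega=0$ when $q$ and $\kappa$ are small on the molecular scale. In this limit

$$\Delta I\propto\mathcal T(0)\,\frac{k_BT|\zeta|^2}{\epsilon_0\epsilon_r}\,\frac{\kappa^2}{q^2+\kappa^2},\tag{9}$$

where $\zeta$ is the coefficient of dc-field-induced second harmonic generation. The classical form[2,5,6] thus holds for any nuclear masses, any local model of the hyperpolarizability and any pulse duration.

The signal reaches half of its plateau at $\kappa=q$. For a 1:1 salt this is a number density

$$c_{1/2}=\frac{\epsilon_0\epsilon_rk_BT\,q^2}{2e^2}.\tag{10}$$

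The dielectric constants and refractive indices of H₂O and D₂O each agree to about half a percent, so their values of $c_{1/2}$ should agree to about 1%. The height of the plateau can depend on the isotope through $\zeta$, but the position of the curve cannot shift sixfold. For the remainder in Eqn. (5) to cause such a shift, the solvent or the hydrated ions would need an intrinsic length comparable to $1/q\approx40$ nm.

Quantum effects do change the behavior beyond the Debye length, and here we need not assume that the solution is dilute. At fixed $c>0$ the monopoles keep $\Pi_{\varrho\varrho}(k,0)$ nonzero as $k\to0$, which removes the difference between $S_L$ and $S_T$ in the $n=0$ term. For $n\neq0$, Eqn. (3) makes $\Pi_{\varrho\varrho}$ vanish as $k^2$, and the difference survives:

$$Q\equiv\lim_{k\to0}(S_T-S_L)=\frac{2k_BT}{\epsilon_0}\sum_{n=1}^\infty\frac{\xi(i\omega_n)^2}{\epsilon(i\omega_n)}>0 .\tag{11}$$

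Here $\xi(i\omega)$ and $\epsilon(i\omega)$ are the orientational response and the dielectric function of the solution at imaginary frequency, with ionic conduction included. The strict inequality follows from the $f$-sum rule. In real space,

$$\langle D\rangle(r)\simeq\frac{3Q}{2\pi\rho_S^2\,r^3}\qquad(r\to\infty).\tag{12}$$

The pair correlation of water in an electrolyte is therefore not exponentially screened, and is not even absolutely integrable. The tail is traceless, so it does not appear in $\langle\cos\phi\rangle$. To leading order in a dilute solution,

$$\langle D\rangle(r)\simeq\frac{3}{2\pi\rho_S^2r^3}\left[W\left(1+x+\frac{x^2}{3}\right)e^{-x}+Q\right].\tag{13}$$

The classical law[5,7] is the first term. Salt removes one term, $W$, from the Matsubara sum for the tail of pure water and leaves the rest.

This mechanism has known relatives. Salt screens only the zero-frequency part of the van der Waals force,[17] and polar liquids have different longitudinal and transverse spectra.[18] Quantum plasmas have algebraic tails in their density[19] and electric field[20] correlations. To our knowledge, the consequence for solvent pair correlations in an electrolyte has not been drawn before.

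For rigid water with the parameters of Ref. 4, the bounds in the SI give the estimates $Q/W\approx(6\text{–}8)\times10^{-4}$ for H₂O and $(2\text{–}3)\times10^{-4}$ for D₂O. The tail is thus weak but strongly isotope dependent. It dominates beyond about 11 Debye lengths, or 35 nm at 8 mM. This is well below the micrometer scale at which retardation matters.

In conclusion, the ion-induced dipole correlation keeps a universal form for a quantum solvent, through relative order $c\ln c$. Nuclear quantum effects leave the position of the scattering curve essentially unchanged, while producing an $r^{-3}$ correlation that salt does not screen. A large isotope shift, if confirmed, must come from outside our assumptions, for example from residual ions or a probe that disturbs the liquid. We have not calculated $\zeta$, the $O(c)$ remainder, or the far tail of $\langle\cos\phi\rangle$ itself.

## Supplementary Information

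The derivations of Eqns. (3)–(13), and the constants used in the estimates, are given below.

### I. PATH-INTEGRAL EXPANSION

We write the Hamiltonian as

$$H=H_{\rm ref}+\frac1{2V}\sum_{\mathbf k\ne0}v(k)|\varrho(\mathbf k)|^2,\qquad v(k)=\frac{e^{-\sigma^2k^2}}{\epsilon_0k^2},\tag{S1}$$

so that $H_{\rm ref}$ contains only short-ranged forces. We use a periodic box and the grand canonical ensemble, and take $V\to\infty$ in each term. The ionic activities $z_a$, of common magnitude $z\sim\kappa^2$, are chosen to make the mean charge zero.

For a path observable, let $A_n=(\beta\hbar)^{-1}\int_0^{\beta\hbar}e^{i\omega_n\tau}A(\tau)\,d\tau$ and $\chi_{AB}=\beta\langle A_n;B_n^*\rangle/V$, where semicolons denote cumulants. The equal-time correlation is then $k_BT\sum_n\chi_{AB}$.

A site of charge $e_s$ lies at $\mathbf R+\mathbf d_s(\tau)$, where $\mathbf R$ is the centroid of its particle. The identity

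$$e^{-i\mathbf k\cdot(\mathbf R+\mathbf d_s)}=e^{-i\mathbf k\cdot\mathbf R}-i\mathbf k\cdot\mathbf d_s\int_0^1e^{-i\mathbf k\cdot(\mathbf R+\lambda\mathbf d_s)}d\lambda,\tag{S2}$$

multiplied by $e_s$ and summed over sites, defines $M$ and $\mathbf P$ and gives Eqn. (3). In particular $M=e\sum_aZ_an_a$, where $n_a$ is the centroid density of species $a$.

Our assumption on the reference liquid is the following.

> **(H)** For some $\sigma$, the reference cumulants per unit volume of $n_a$, $\mathbf P$ and the observables are covariant under rotations and inversion. They are bounded, together with their derivatives up to second order in the wavevectors and in the activities. The bounds are uniform in the imaginary times and hold down to $z=0$.

Physically, the truncated liquid is a single phase, its correlations have finite second moments, and it has a virial expansion in the salt.

Expanding in $v$ gives connected diagrams whose vertices are reference cumulants. Wavevector and frequency are conserved at each vertex. A *bridge* is a line whose removal disconnects a diagram. A bridge that does not separate the two external legs has zero wavevector, and is absent by Eqn. (S1). Every diagram is therefore a chain of bridgeless pieces, whose sum is $\Pi$. Summing the chains gives Eqn. (4), with the screened interaction $\mathcal G_n=(1/v+\Pi_{\varrho\varrho})^{-1}$.

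A weak external potential produces a mean potential $\varphi=\varphi_{\rm ext}\mathcal G_n/v$, and changes $\langle A\rangle$ by $-\Pi_{A\varrho}\varphi$. Hence $\Pi_{A\mathbf P}$ at $k=0$ is the response to the macroscopic field:

$$\Pi_{u_iP_j}(0,n)=\xi(i\omega_n)\delta_{ij},\qquad\Pi_{P_iP_j}(0,n)=\epsilon_0[\epsilon(i\omega_n)-1]\delta_{ij}.\tag{S3}$$

For $n=0$ we use these relations only in the pure solvent, where they give $\xi$ and $\epsilon_r$.

Inside $\Pi$ we sum the two-leg vertices, so that each line becomes $G_n=(1/v+\Pi^{\rm ref}_{\varrho\varrho})^{-1}$. By Eqn. (3), each end of a line is either an $M$ end or a $\mathbf P$ end. We absorb the factor $\mp i\mathbf p$ of a $\mathbf P$ end into the line.

From now on $\sigma=1$ and $\bar p=(p^2+\kappa^2)^{1/2}$, and $C$ denotes constants that may depend on the diagram but not on $\kappa$. The function $\Pi^{\rm ref}_{\varrho\varrho}$ is a variance, and at $n=0$, $p=0$ it is of order $z$. Thus $G_n\le v$ and $G_0\le C/\bar p^{\,2}$.

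Since $M$ ends occur only at $n=0$, a line with $a$ such ends is bounded by $C\bar p^{\,-a}$, with Gaussian decay at large $p$. By (H), each of its first two derivatives costs at most a factor $C/p$.

In imaginary time, a line is a delta function plus a square-integrable function, both obeying these bounds. The vertices are bounded. All time integrals therefore converge, and the estimates below are uniform in the external times.

### II. POWER COUNTING

We use the standard multiscale method.[21] Each vertex is first given an *ion count*. A vertex with an $M$ leg is $O(z)$ and has count 1. Any other vertex is split into its value at $z=0$, with count 0, and an $O(z)$ remainder, with count 1. Terms of order $z^2$ that are separated below have count 2. The total count of a diagram is $N$.

Using a smooth, even partition of unity, we divide each line into shells $\bar p\sim2^{-j}$, with $0\le j\le J$ and $2^{-J}\sim\kappa$. Shell 0 includes all large $p$.

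Fix the shell of every line. At level $i=1,\dots,J$, call the lines with $j\geq i$ *soft* and the others *hard*. The soft sets are nested, $\mathcal S_1\supseteq\dots\supseteq\mathcal S_J$. Contracting the hard lines merges the vertices into *clusters*. Let $L$ be the number of loops of the contracted graph, and $a$ the number of $M$ ends on soft lines.

Build a spanning tree by taking lines in order of increasing $j$ and skipping those that close a loop. The momenta of the skipped lines are the integration variables. Each ranges over a volume $C2^{-3j}$, and exactly $L(\mathcal S_i)$ of them are soft at level $i$. For any external wavevector, the term is therefore bounded by

$$C\prod_{i=1}^J2^{-\gamma(\mathcal S_i)},\qquad\gamma=2N+3L-a.\tag{S4}$$

Let cluster $g$ have ion count $N_g$ and receive $b_g$ soft $\mathbf P$ ends. If there are $n_s$ soft lines and $n_c$ clusters, then $a=2n_s-\sum_gb_g$ and $n_s=L+n_c-1$. This gives

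$$\gamma=L+2+\sum_g\delta_g,\qquad\delta_g=2N_g+b_g-2.\tag{S5}$$

The empty set has $\gamma=2N$. For any other set the contracted graph is bridgeless, so $L\ge1$ and each cluster receives at least two soft ends. In a cluster with no ion, these are all $\mathbf P$ ends. Hence $\delta_g\ge0$ and $\gamma\ge3$. We have $\delta_g=0$ only for one ion with no soft $\mathbf P$ end, or for no ion with exactly two soft ends.

We now sum over shells. If $\gamma\ge\gamma_0$ for all sets, the diagram is $O(\kappa^{\gamma_0})$ times a power of $|\ln\kappa|$. Levels with $\gamma>\gamma_0$ sum geometrically, so a logarithm requires two distinct nested sets that both attain $\gamma_0$. When $k=O(\kappa)$ two further rules apply.

**(i)** If a hard line lies on no loop of hard lines, its momentum is a sum of soft momenta and possibly $\pm\mathbf k$. Such a set persists for only a bounded number of levels and gives no logarithm. The other sets in a nested sequence all have different $L$, because making a line of a hard loop soft increases $L$.

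**(ii)** Suppose that a cluster has an odd number of soft or external legs that are odd under inversion. Its amplitude, integrated over its internal loops, is then odd in the momenta entering it. The mean value theorem gains the ratio of the largest soft scale to the smallest hard scale, which raises $\gamma$ by one for that set. We apply this rule only at $L=1$, and so by (i) at most once in each sequence.

### III. IRREDUCIBLE FUNCTIONS AT LOW CONCENTRATION

Let $X$ and $Y$ be observables that are odd under inversion, including the components of $\mathbf P$. A superscript 0 denotes the pure solvent.

*No external monopole.* Diagrams with $N\geq1$ are $O(\kappa^2)$ for all $k$, because only the empty set can have $\gamma=2$.

When $N=0$, every line has two $\mathbf P$ ends, and setting $z=0$ changes a line by at most $C\kappa^2/\bar p^{\,2}$. The momentum of any line can serve as a loop variable, and $p^{-2}$ is integrable at the origin. The diagram thus changes by $O(\kappa^2)$.

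At $z=0$ the diagram is even in $\mathbf k$, so its deviation from $k=0$ is half of a symmetric second difference. The first and second differences of a line are bounded by $Ck/p$ and $Ck^2/p^2$. The second difference of the integrand is then at most $Ck^2(1+\sum_\ell p_\ell^{-2})$, which is again integrable. Therefore

$$\Pi_{XY}(\mathbf k,n)=\Pi^0_{XY}(0,n)+O(k^2+\kappa^2).\tag{S6}$$

*One external monopole.* Here $N\geq1$, so $\Pi_{XM}=O(\kappa^2)$ for all $k$. This function is odd, and equals half the difference of its values at $\pm\mathbf k$.

For $k=O(\kappa)$, the difference supplies a factor $C\kappa$ when it acts on a vertex and $C\kappa/\bar p$ when it acts on a line. This raises $\gamma$ by one unless that line is soft, in which case $\gamma$ is unchanged. Thus $\gamma\ge3$.

Apart from the empty set, equality requires $L=1$ and all $\delta_g=0$. The cluster containing $X$ then has zero or two soft $\mathbf P$ ends, and rule (ii) applies. There is no logarithm, and

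$$\Pi_{XM}=O(\kappa^3)\qquad\text{for }k=O(\kappa).\tag{S7}$$

*Two external monopoles.* To first order in $z$ a vertex contains a single ion. For arbitrary further legs, it follows that

$$\langle M(\mathbf k_1);\dots;M(\mathbf k_m);\dots\rangle_{\rm ref}=\sum_a(eZ_a)^m\langle n_a(\mathbf k_1+\dots+\mathbf k_m);\dots\rangle_{\rm ref}+O(z^2).\tag{S8}$$

When both external legs lie on one vertex, the first term sums over all diagrams to $\beta e^2\sum_a\rho_aZ_a^2=\epsilon_0\epsilon_r\kappa^2$. We call this the self term. Everything else has $N\geq2$.

Next consider diagrams in which the two external vertices are joined by exactly $j$ otherwise unconnected chains, each ending on a single $M$ leg at both sides. Further pieces may hang from either vertex alone. We apply Eqn. (S8) at both vertices. The hanging pieces sum to the exact densities and each chain sums to $\mathcal G_0$, so the leading terms give

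$$\mathcal B_j=\frac{\beta e^2}{j!}\Big(\sum_a\rho_aZ_a^{j+1}\Big)^2\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}\left[-\beta e^2\mathcal G_0(r)\right]^j.\tag{S9}$$

Remove the self term, $\mathcal B_2$ and $\mathcal B_3$ from $\Pi_{MM}$. By Eqn. (S5), a set with $\gamma\le4$ in a remaining diagram must be of one of four kinds.

1. The set is empty and $N=2$, so that $\gamma=4$.
2. $L=1$ and all $\delta_g=0$. The contracted graph is a ring. Each external leg lies in its own one-ion cluster, and both ring lines end on that ion. The diagram belongs to $\mathcal B_2$, so this case is excluded.
3. $L=1$ and one $\delta_g=1$. That cluster has one ion and one soft $\mathbf P$ end, so rule (ii) raises $\gamma$ to 5.
4. $L=2$ and all $\delta_g=0$. By rule (i), a logarithm can arise only together with the empty set, which requires $N=2$. The contracted graph then consists of three chains between the two ions, or of two chains and a loop on one ion. These diagrams belong to $\mathcal B_3$ or $\mathcal B_2$ and are excluded.

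The remaining diagrams are therefore $O(\kappa^4)$ for $k=O(\kappa)$. For general $k$ they are $O(\kappa^4)$ up to logarithms.

It remains to evaluate Eqn. (S9). Every insertion in a chain is $O(\bar p^{\,2})$, so $\mathcal G_0=O(\bar p^{\,-2})$ and $\mathcal B_2+\mathcal B_3=O(\kappa^3)$ for all $k$. Combining the bounds that hold at general wavevector gives, for $p\le1$,

$$1/\mathcal G_0(p)=\epsilon_0\epsilon_r\bar p^{\,2}+O(p^4+\kappa^2\bar p).\tag{S10}$$

Thus $\mathcal G_0$ differs from the Debye-Hückel form by $O(1+\kappa^2/\bar p^{\,3})$. For $k=O(\kappa)$, this difference changes the twofold and threefold convolutions by $O(1)$. Using $\beta e^2\mathcal G_0\simeq\ell_Be^{-\kappa r}/r$, cut off at $r\sim1$, we find

$$\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}(\beta e^2\mathcal G_0)^2=\frac{4\pi\ell_B^2}{k}\arctan\frac k{2\kappa}+O(1),$$

$$\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}(\beta e^2\mathcal G_0)^3=-4\pi\ell_B^3\ln\Lambda+O(1).$$

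Substitution in Eqn. (S9) gives, with $\Sigma$ as in Eqn. (6),

$$\Pi_{MM}=\epsilon_0\epsilon_r\left[\kappa^2+\Sigma(k)\right]+O(\kappa^4).\tag{S11}$$

### IV. THE DILUTE CORRELATION FUNCTION

For $n=0$ and $k=O(\kappa)$, Eqns. (3), (S6), (S7) and (S11) give

$$\Pi_{A\varrho}\Pi_{\varrho B}=k^2\zeta_A\zeta_B^*+O(\kappa^4),\qquad 1/v+\Pi_{\varrho\varrho}=\epsilon_0\epsilon_r(k^2+\kappa^2+\Sigma)+O(\kappa^4).$$

It follows that

$$\chi_{AB}(\mathbf k,0)=\Pi^0_{AB}(0,0)-\frac{\zeta_A\zeta_B^*}{\epsilon_0\epsilon_r}\frac{k^2}{k^2+\kappa^2+\Sigma}+O(\kappa^2).\tag{S12}$$

In the pure solvent the last fraction is replaced by 1.

For $n\ne0$ there are no monopoles, and the factors of $k$ cancel:

$$\chi_{AB}(\mathbf k,n)=\Pi_{AB}-\frac{(\Pi_{A\mathbf P}\cdot\hat{\mathbf k})(\hat{\mathbf k}\cdot\Pi_{\mathbf PB})}{\epsilon_0e^{k^2}+\hat{\mathbf k}\cdot\Pi_{\mathbf{PP}}\cdot\hat{\mathbf k}}.\tag{S13}$$

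At $k=0$ the denominator is at least $\epsilon_0$, because $\Pi_{\mathbf{PP}}$ is then a variance. By Eqn. (S6), salt changes each term by $O(\kappa^2)$.

The same bound holds for the sum over $n\neq0$. For the first term this follows from the uniformity of Eqn. (S6) in imaginary time. For the second it follows from that uniformity together with Parseval's theorem and the Cauchy-Schwarz inequality. Subtracting the pure solvent now gives Eqn. (5).

To transform to real space, we expand the fraction in Eqn. (5) as

$$\frac{\kappa^2}{k^2+\kappa^2}+\frac{k^2\Sigma}{(k^2+\kappa^2)^2}+O(c).$$

With $s=k^2/\kappa^2$, we use $(\kappa/k)\arctan(k/2\kappa)=\int_2^\infty dt/(s+t^2)$ and

$$\frac{s}{(s+1)^2(s+t^2)}=\frac{t^2}{(t^2-1)^2}\left[\frac1{s+1}-\frac1{s+t^2}\right]-\frac{1}{(t^2-1)(s+1)^2}.\tag{S14}$$

The inverse transforms of $(s+t^2)^{-1}$ and $(s+1)^{-2}$ are $\kappa^3e^{-tx}/4\pi x$ and $\kappa^3e^{-x}/8\pi$. The remaining integrals are

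$$\int_2^\infty\frac{dt}{t^2-1}=\frac{\ln3}{2},\qquad\int_2^\infty\frac{t^2\,dt}{(t^2-1)^2}=\frac13+\frac{\ln3}{4}.$$

These give Eqns. (7) and (8). Because Eqn. (5) holds for $k=O(\kappa)$, the error in Eqn. (7) is understood after smoothing over any fixed fraction of the Debye length.

### V. SPECTRUM OF THE ION-INDUCED SCATTERING

Let $S(\omega)$ be the real-time spectrum of the detected component $B$ of the hyperpolarizability density. The measure

$$d\nu=\frac{1-e^{-\beta\hbar\omega}}{\beta\hbar\omega}S(\omega)\,d\omega$$

is positive, is even by time-reversal symmetry, and has total mass $k_BT\chi_{BB}(\mathbf q,0)$. For $n\ge1$ the spectral representation gives

$$\int\frac{\omega_n^2}{\omega^2+\omega_n^2}\,d\nu=k_BT\left[\chi_{BB}(\mathbf q,0)-\chi_{BB}(\mathbf q,n)\right].\tag{S15}$$

Let $c\to0$ at fixed $q/\kappa$. By Section IV, the salt-induced change in the right-hand side tends, for every $n$, to the same number

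$$w=\frac{k_BT|\zeta|^2}{\epsilon_0\epsilon_r}\frac{\kappa^2}{q^2+\kappa^2}.$$

The Lorentzians in Eqn. (S15) span a dense subspace of the even continuous functions that vanish at infinity. To see this, suppose that a finite even measure $\lambda$ annihilates them all. Then $\int d\lambda/(\omega^2+y^2)$ is bounded and analytic for $\mathrm{Re}\,y\geq\omega_1$, and vanishes at every $y=\omega_n$. By Carlson's theorem it vanishes identically, so $\lambda=0$.

Each Lorentzian equals 1 at $\omega=0$, and the change $\Delta\nu$ has bounded total variation. Hence $\int\psi\,d\Delta\nu\to w\psi(0)$ for every continuous $\psi$ that vanishes at infinity. Taking

$$\psi(\omega)=\mathcal T(\omega)\,\frac{\beta\hbar\omega}{1-e^{-\beta\hbar\omega}},$$

with $\mathcal T$ continuous and $\omega\mathcal T(\omega)\to0$ at infinity, gives Eqn. (9).

### VI. THE UNSCREENED TAIL

Now fix $c>0$. Every line is bounded, and is continuous except at $p=0$. Every line of $\Pi$ lies on a loop, so dominated convergence shows that each diagram is continuous at $\mathbf k=0$. By rotational symmetry $\Pi_{u_iu_j}(0,n)\propto\delta_{ij}$, so only the second term of Eqn. (4) contributes to $Q$.

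At $n=0$, inversion symmetry gives $\Pi_{u\varrho}\to0$. The denominator tends to $\Pi_{MM}(0)$, which is positive in any solution that screens static charges. This mode contributes nothing.

At $n\ne0$, Eqns. (S3) and (S13) give

$$\chi_T-\chi_L\to\frac{\xi(i\omega_n)^2}{\epsilon_0\,\epsilon(i\omega_n)}.$$

The $f$-sum rule bounds both responses by $C/\omega_n^2$, uniformly at small $k$. We may thus take the limit inside the sum over $n$, which gives the expression in Eqn. (11).

Every term of this sum is nonnegative. For a molecule with dipole $\boldsymbol\mu=\sum_se_s\mathbf r_s$ and site masses $m_s$, we have $\nabla_s\cdot\hat{\boldsymbol\mu}=2e_s/|\boldsymbol\mu|$. The $f$-sum rule then gives

$$\lim_{n\to\infty}\omega_n^2\,\xi(i\omega_n)=\frac{\rho_S}{3}\sum_s\frac{e_s}{m_s}\langle\nabla_s\cdot\hat{\boldsymbol\mu}\rangle=\frac{2\rho_S}{3}\left\langle\frac1{|\boldsymbol\mu|}\right\rangle\sum_s\frac{e_s^2}{m_s}>0.\tag{S16}$$

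For a rigid molecule the limit is $\rho_S\mu(I_1^{-1}+I_2^{-1})/3$, where $I_1$ and $I_2$ are the principal moments of inertia perpendicular to the dipole. In both cases $Q>0$.

For $r>0$, the inverse transform of $-Q\hat k_i\hat k_j$ is $Q(3\hat r_i\hat r_j-\delta_{ij})/4\pi r^3$. The continuous part of $S_{ij}$ contributes $o(r^{-3})$ after smoothing on the scale of $r$. Contraction with $3\hat r_i\hat r_j-\delta_{ij}$ gives Eqn. (12). Adding the transform of $-Wk_ik_j/(k^2+\kappa^2)$ from Eqn. (S12) gives Eqn. (13).

### VII. SIZE OF THE TAIL AND PHYSICAL CONSTANTS

For rigid nonpolarizable molecules at high dilution, $\xi(i\omega)=\epsilon_0[\epsilon(i\omega)-1]/\mu$. The function $\epsilon(i\omega_n)-1$ is the average of $\omega_p^2/(\omega^2+\omega_n^2)$ over the normalized absorption spectrum $\omega\,\mathrm{Im}\,\epsilon(\omega)$, where

$$\omega_p^2=\frac{\rho_S\mu^2}{3\epsilon_0}\left(I_1^{-1}+I_2^{-1}\right).$$

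Let $\Omega$ be the root-mean-square frequency of this spectrum. Jensen's inequality places $\epsilon(i\omega_n)-1$ between $\omega_p^2/(\omega_n^2+\Omega^2)$ and $\omega_p^2/\omega_n^2$. Since $(\epsilon-1)^2/\epsilon$ increases with $\epsilon$ for $\epsilon\geq1$,

$$R(\Omega)\le\frac{\mu^2Q}{\epsilon_0k_BT}\le R(0),\qquad R(\Omega)=2\sum_{n=1}^\infty\frac{\omega_p^4}{(\omega_n^2+\Omega^2)(\omega_n^2+\Omega^2+\omega_p^2)}.\tag{S17}$$

As $\hbar\to0$ both bounds approach $(\beta\hbar\omega_p)^4/720$, so the tail disappears in the classical limit.

Table I evaluates Eqn. (S17) with the constants of Ref. 4: $\mu=2.305$ D, $\rho_S=33.37$ nm⁻³, $\epsilon_r=60$ and $T=300$ K. The bond length is 0.9572 Å and the bond angle is 104.52°. The values of $\Omega$ are assumed, typical librational frequencies, and affect only the lower bound. In the same units, $W$ is $(\epsilon_r-1)^2/\epsilon_r=58$.

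**TABLE I.** Bounds on the tail amplitude for rigid water.

| | $I_1^{-1}+I_2^{-1}$ (amu⁻¹ Å⁻²) | $\beta\hbar\omega_p$ | $\Omega$ (cm⁻¹) | $R(\Omega)$ | $R(0)$ |
|---|---|---|---|---|---|
| H₂O | 2.19 | 2.52 | 650 | 0.033 | 0.049 |
| D₂O | 1.20 | 1.86 | 480 | 0.012 | 0.016 |
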